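\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hb}{\bar{\mathbf{H}}_{2,6}}
\newcommand{\Cb}{\bar{\mathbf{C}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dfc}{\operatorname{def}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}
\title[Nonexistence of extremals for the two-sheeted hyperboloid]{Nonexistence of extremals for the $L^6$ adjoint restriction inequality on the two-sheeted hyperboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

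\begin{abstract}
We prove that the $L^2$ to $L^6$ adjoint Fourier restriction inequality for the two-sheeted hyperboloid in $\R^3$ has no extremizers, and that its best constant equals that of the double cone. This is the case left undecided in Quilodr\'an's theorem on even exponents. Both facts come from an improved inequality whose remainder term has the optimal power. We also locate the best constant to within two percent.
\end{abstract}
\maketitle

\section{Introduction}

For $s\geq0$, consider the surface $\Hy^d_s=\{(y,\tau)\in\R^d\times\R:\tau=\sqrt{s^2+|y|^2}\}$ with its Lorentz invariant measure $d\sigma_s=dy/\tau$. Let $\bar\Hy^d_s=\Hy^d_s\cup(-\Hy^d_s)$, with the measure $d\bar\sigma_s=dy/|\tau|$ on each sheet. This is a two-sheeted hyperboloid if $s>0$ and the double cone if $s=0$. The adjoint Fourier restriction operators are
\[
T_sf(z)=\int_{\Hy^d_s}e^{iz\cdot\zeta}f(\zeta)\,d\sigma_s(\zeta),\qquad
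\bar T_sg(z)=\int_{\bar\Hy^d_s}e^{iz\cdot\zeta}g(\zeta)\,d\bar\sigma_s(\zeta),
\]
where $z=(x,t)\in\R^d\times\R$. We omit the subscript when $s=1$.

By a theorem of Strichartz \cite{Str}, $T$ and $\bar T$ map $L^2$ into $L^p(\R^{d+1})$ if $d\geq2$ and $2(d+2)/d\leq p\leq2(d+1)/(d-1)$. Denote their norms by $\mathbf H_{d,p}$ and $\bar{\mathbf H}_{d,p}$. The pairs $(d,p)$ in this range with $p$ even are $(2,4)$, $(2,6)$ and $(3,4)$. Quilodr\'an \cite[Theorem 1.1]{Q} computed $\mathbf H_{d,p}$ for these pairs, in particular $\mathbf H_{2,6}^6=(2\pi)^5$, and showed that it is not attained. He did the same for $\bar{\mathbf H}_{2,4}$ and $\bar{\mathbf H}_{3,4}$. For the remaining inequality,
\begin{equation}\label{hyp}
\norm{\bar Tg}_{L^6(\R^3)}\leq\Hb\norm{g}_{L^2(\bar\Hy^2)},
\end{equation}
he obtained the upper bound
\begin{equation}\label{old}
\Hb^6\leq\tfrac58(4+3\sqrt2)\,\mathbf H_{2,6}^6,
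\end{equation}
which does not decide whether $\Hb$ is attained; see \cite[Remark 1.3 and Proposition 7.5]{Q}. We compare \eqref{hyp} with the inequality for the double cone,
\begin{equation}\label{cone}
\norm{\bar T_0g}_{L^6(\R^3)}\leq\Cb\norm{g}_{L^2(\bar\Hy^2_0)},
\end{equation}
also due to Strichartz, in which $\Cb$ denotes the best constant.

\begin{define}
A function $g\neq0$ giving equality in \eqref{hyp} is called an \textbf{extremizer}. A sequence of unit vectors $g_n\in L^2(\bar\Hy^2)$ with $\norm{\bar Tg_n}_6\to\Hb$ is called an \textbf{extremizing sequence}. The same words are used for \eqref{cone}.
\end{define}

\begin{teo}\label{main}
We have $\Hb=\Cb$, and inequality \eqref{hyp} has no extremizers. More precisely, there is $c>0$ such that
\begin{equation}\label{remainder}
\norm{\bar Tg}_{L^6(\R^3)}^6+c\,\norm{\bar Tg}_{L^5(\R^3)}^{10}\leq\Cb^6
\qquad\text{whenever }\norm{g}_{L^2(\bar\Hy^2)}=1,
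\end{equation}
and this fails for every $c>0$ if the power $10$ is replaced by a smaller one. The best constant satisfies
\begin{equation}\label{bounds}
\frac{35}{8}\,\mathbf H_{2,6}^6<\Hb^6\leq\frac{5+15\sqrt5}{8}\,\mathbf H_{2,6}^6.
\end{equation}
\end{teo}

\begin{remark}
The function $v=\bar T_sg$ solves $\partial_t^2v=\Delta v-s^2v$ in $\R^{2+1}$, and
\[
\norm{(s^2-\Delta)^{1/4}v(\cdot,0)}_2^2+\norm{(s^2-\Delta)^{-1/4}\partial_tv(\cdot,0)}_2^2=8\pi^2\norm g_2^2.
\]
Thus the best constant in the $L^6$ Strichartz estimate for this equation is the same for all masses $s\geq0$, and it is not attained if $s>0$.
\end{remark}

\begin{remark}
The factor in \eqref{old} is $5.151\ldots$, and those in \eqref{bounds} are $4.375$ and $4.817\ldots$. Hence $1.278<\Hb/\mathbf H_{2,6}<1.300$. We do not obtain a closed form for $\Hb$. By the theorem, that problem is the same as finding the best constant for the wave equation in two space dimensions, which to our knowledge is open. We do not treat the endpoints in higher dimensions where $p$ is not even.
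\end{remark}

The proof works without knowing the value of the constant. The Fourier transforms of $\bar\sigma_0$ and $\bar\sigma$ differ by $4\pi\kappa$, where $\kappa$ is bounded and close to $1$ near the light cone. Suppose that $U=\bar Tg$ comes from an even nonnegative extremizer, and let $F=U^5$. Since $\Cb\leq\Hb$, the integral $\iint\kappa(z-z')F(z)F(z')\,dz\,dz'$ cannot be positive. The negative part of $F$ turns out to be small, so this forces $F$ to be spread out in the Lorentz metric. On the other hand, $\int F$ has a convolution form. Together with the Euler--Lagrange equation, it shows that $F$ is concentrated. We prove both statements with constants that contradict each other.

From now on $d=2$. We use $\widehat F(\zeta)=\int e^{-iz\cdot\zeta}F(z)\,dz$. For $\zeta=(y,\tau)$ and $\zeta'=(y',\tau')$ we write $\langle\zeta,\zeta'\rangle=\tau\tau'-y\cdot y'$, and $M(\zeta)=\langle\zeta,\zeta\rangle^{1/2}$ if $\tau\geq|y|$. If $\varphi$ is the polar angle of $y$, then $d\sigma_s=d\tau\,d\varphi$.

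\section{Some earlier results}

The method of \cite{Q} goes back to Foschi \cite{Fo} and rests on the convolution powers of $\sigma$. We use the following formulas from \cite[Lemma 5.1 and the proof of Proposition 7.5]{Q}. The powers vanish outside the forward cone, and inside it
\begin{equation}\label{conv}
\begin{gathered}
\sigma^{*2}=\frac{2\pi}{M}\chi_{\{M\geq2\}},\qquad
\sigma^{*3}=(2\pi)^2\Bigl(1-\frac3M\Bigr)\chi_{\{M\geq3\}},\\
\sigma^{*4}=4\pi^3\frac{(M-4)^2}{M}\chi_{\{M\geq4\}}.
\end{gathered}
\end{equation}

For a single sheet, Carneiro, Oliveira e Silva and Sousa \cite{COS} settled the endpoint $(d,p)=(1,6)$ and proved that extremizers exist at all nonendpoint exponents for $d=1,2$. With Stovall \cite{COSS} they extended the latter result to $d\geq3$. See \cite{NOT} for a survey.

With two sheets, the $L^6$ norm contains an interaction of four positive frequencies with two negative ones, which has no counterpart in $L^4$. Because of it, exponentials are not extremal even on the cone. We use the following three results about the double cone in $\R^3$.

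\begin{itemize}
\item[(N)] (Negro \cite{Ne}.) The wave with initial data $((1+|x|^2)^{-1/2},0)$ is not a critical point of the $L^6$ Strichartz quotient. In particular $e^{-|\tau|}$ is not an extremizer for \eqref{cone}.
\item[(R)] (Ramos \cite{Ra}.) Inequality \eqref{cone} has an extremizer.
\item[(B)] (Barcel\'o \cite{Ba}.) The operator $\bar T_0$ is bounded from $L^q(\bar\sigma_0)$ to $L^{3q'}(\R^3)$ for $1<q<4$.
\end{itemize}
Results (R) and (B) are needed only for the optimality of the power $10$.

\section{The Fourier transform of the measure}

The map $g\mapsto s^{1/2}g(s\,\cdot)$ is an isometry of $L^2(\bar\sigma_s)$ onto $L^2(\bar\sigma)$, and
\begin{equation}\label{scaling}
\bar T\bigl(s^{1/2}g(s\,\cdot)\bigr)(z)=s^{-1/2}\,\bar T_sg(z/s).
\end{equation}
So $\bar T_s:L^2\to L^6$ has norm $\Hb$ for every $s>0$. For $F,G\in L^{6/5}(\R^3)$ put
\[
B_s(F,G)=\frac1{4\pi}\int\widehat F\,\overline{\widehat G}\,d\bar\sigma_s,\qquad B=B_1.
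\]
These forms are positive semidefinite. By duality, their norms on $L^{6/5}$ are $\lambda:=\Hb^2/(4\pi)$ for $s>0$ and $\lambda_0:=\Cb^2/(4\pi)$ for $s=0$.

For $z=(x,t)$ let $q=|x|^2-t^2$ and $r=|q|^{1/2}$. For $b>0$ let $R_b(z)$ be the principal square root of $|x|^2+(b-it)^2$. Then
\begin{equation}\label{laplace}
\frac1{2\pi}\int e^{iz\cdot\zeta}e^{-b\tau}\,d\sigma_s(\zeta)=\frac{e^{-sR_b(z)}}{R_b(z)}.
\end{equation}
Indeed, Lorentz invariance gives $\int e^{-\langle w,\zeta\rangle}d\sigma_s(\zeta)=2\pi e^{-sM(w)}/M(w)$ for $w$ in the open forward cone, and both sides continue analytically to the tube over that cone. Since
\[
|R_b|^4=(q+b^2)^2+4b^2t^2=(q-b^2)^2+4b^2|x|^2
\]
and $2(\Re R_b)^2=|R_b|^2+q+b^2$, we have
\begin{equation}\label{Rbounds}
|R_b|^2\geq r^2+b^2,\qquad \Re R_b\geq b.
\end{equation}

Define
\[
\kappa(z)=\frac{1-e^{-r}}{r}\ \text{ if }q>0,\qquad
\kappa(z)=\frac{\sin r}{r}\ \text{ if }q<0,\qquad
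\kappa(z)=1\ \text{ if }q=0.
\]
The minimum of $\sin r/r$ is $-0.217\ldots$. Also $\sin r/r\geq1-r^2/6$ for $r\leq3$, and $1-e^{-r}\geq r-r^2/2$. Therefore
\begin{equation}\label{kappa}
-\tfrac29\leq\kappa\leq1,\qquad 1-\kappa\leq r/2.
\end{equation}

\begin{lemma}\label{kernel}
For $F,G\in L^1\cap L^{6/5}$ and $s>0$,
\begin{equation}\label{difference}
B_0(F,G)-B_s(F,G)=s\iint\kappa(s(z-z'))F(z)\overline{G(z')}\,dz\,dz'.
\end{equation}
Consequently $\Cb\leq\Hb$. If $F,G\geq0$, then $B(F,G)\geq-\norm F_1\norm G_1$.
\end{lemma}

\begin{proof}
Take real parts in \eqref{laplace} and let $b\to0$. By \eqref{Rbounds} the functions involved are dominated by $1/r$, which is integrable against Schwartz functions. Thus for $s\geq0$ the Fourier transform of $\bar\sigma_s$ is $4\pi k_s$, where
\[
k_s=\frac{e^{-sr}}{r}\ \text{ if }q>0,\qquad k_s=-\frac{\sin sr}{r}\ \text{ if }q<0.
\]
For Schwartz functions, $B_s(F,G)=\iint k_s(z-z')F(z)\overline{G(z')}\,dz\,dz'$. Since $k_0-k_s=s\kappa(s\,\cdot)$ is bounded, \eqref{difference} follows by density. Letting $s\to0$ in it gives $\lambda_0\leq\lambda$. Finally $k_0\geq0$, so by density $B_0(F,G)\geq0$ when $F,G\geq0$. The last assertion now follows from \eqref{difference} and $\kappa\leq1$.
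\end{proof}

We call a function $\omega$ on $\Hy^2$ an \textbf{admissible weight with constants $(a,h)$} if
\[
\omega(\zeta)=\int e^{-b(\langle\zeta,w\rangle-1)}\,d\mu(b,w),\qquad a=\int\frac{d\mu}{b}<\infty,\qquad h=\int d\mu<\infty,
\]
for a positive measure $\mu$ on $(0,\infty)\times\Hy^2$. Then $0\leq\omega\leq h$ and $\int\omega\,d\sigma=2\pi a$.

\begin{lemma}\label{weights}
Let $\omega$ be admissible with constants $(a,h)$, and put
\[
W(z)=\frac1{2\pi}\int\cos(z\cdot\zeta)\,\omega(\zeta)\,d\sigma(\zeta).
\]
Then $-h\leq W\leq a$, and
\begin{equation}\label{Wkappa}
W\leq\frac{a}{11}(2+9\kappa)+\frac{9h}{22}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $-h\leq W\leq\min(a,h/r)$. By linearity and the Lorentz invariance of $r$, it suffices to treat a unit mass at $(b,w)$ with $w=(0,1)$. In that case $W=\Re(e^{b-R_b}/R_b)$, and \eqref{Rbounds} gives $|W|\leq1/|R_b|\leq\min(1/b,1/r)$. This also shows that $W\geq-1$ if $|R_b|\geq1$. If $R_b=\alpha+i\beta$ has modulus less than $1$, then $\cos\beta>0$, so
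\[
W=e^{b-\alpha}\,\frac{\alpha\cos\beta-\beta\sin\beta}{\alpha^2+\beta^2}\geq-1.
\]

Now let $K=(2+9\kappa)/11$. By \eqref{kappa}, $0\leq K\leq1$ and $1-K\leq9r/22$. Hence $W=KW+(1-K)W\leq aK+9h/22$.
\end{proof}

\section{On the convolution form}

We begin with the antipodal symmetrization used for the sphere in \cite{CS,Fo2}.

\begin{lemma}\label{symm}
For $g\in L^2(\bar\Hy^2)$ let $g^\sharp(\zeta)=\bigl(\frac12|g(\zeta)|^2+\frac12|g(-\zeta)|^2\bigr)^{1/2}$. Then $\norm{g^\sharp}_2=\norm g_2$ and $\norm{\bar Tg}_6\leq\norm{\bar Tg^\sharp}_6$.
\end{lemma}

\begin{proof}
We may assume that $g$ has compact support. If $\gamma(z)=e^{-\eps|z|^2}$, then
\[
\int|\bar Tg|^6\gamma\,dz=\int\widehat\gamma(\zeta_1+\dots+\zeta_6)\prod_{j=1}^3g(\zeta_{2j-1})\overline{g(-\zeta_{2j})}\,d\bar\sigma(\zeta_1)\cdots d\bar\sigma(\zeta_6).
\]
We can replace each factor $g(\zeta)\overline{g(-\zeta')}$ by its symmetrization in $\zeta,\zeta'$, whose modulus is at most $g^\sharp(\zeta)g^\sharp(\zeta')$ by the Cauchy--Schwarz inequality. Use $\widehat\gamma\geq0$ and let $\eps\to0$.
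\end{proof}

Let $\mathcal P$ be the set of nonnegative functions on the upper sheet $\Hy^2$ with $\norm f_{L^2(\sigma)}=1$. For $f\in\mathcal P$ write
\[
u=Tf,\qquad U=u+\bar u,\qquad S=S(f)=(2\pi)^{-5}\int U^6.
\]
The function $U$ is real and even. It is the image under $\bar T$ of the even extension of $f$, which has norm $\sqrt2$. By Lemma \ref{symm},
\begin{equation}\label{Sstar}
S_*:=\sup_{f\in\mathcal P}S(f)=8(2\pi)^{-5}\,\Hb^6.
\end{equation}

\begin{lemma}\label{lower}
$S_*>35$.
\end{lemma}

The proof is in Section \ref{explicit}. We shall expand powers of $U$ with the help of
\begin{equation}\label{vanish}
\int u^j=\int u^{j-1}\bar u=0,\qquad j=4,5,6.
\end{equation}
To prove \eqref{vanish} we may assume, by Strichartz's theorem, that $f$ has compact support. The integrands are in $L^1$. Their Fourier transforms are supported in compact sets that omit the origin, because a sum of three or more points of $\Hy^2$ has $M\geq3$.

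Let $\zeta_1,\zeta_2,\zeta_3$ be independent random points with law $f^2d\sigma$. Put
\[
M_{ij}=M(\zeta_i+\zeta_j),\qquad N=M(\zeta_1+\zeta_2+\zeta_3),\qquad \theta=\E\frac2{M_{12}}\in(0,1].
\]
For $k=2,3$ let $\nu_k=(f^2\sigma)^{*k}$ be the density of $\zeta_1+\dots+\zeta_k$. Foschi's application of the Cauchy--Schwarz inequality \cite{Fo} gives
\begin{equation}\label{CS}
\bigl((f\sigma)^{*k}\bigr)^2\leq\sigma^{*k}\,\nu_k\quad\text{almost everywhere}.
\end{equation}

\begin{lemma}\label{apriori}
For $f\in\mathcal P$,
\[
\int U^4\leq3(2\pi)^4\theta,\qquad S\leq(5+15\sqrt5)\Bigl(1-\frac{3\theta^2}{4-\theta^2}\Bigr).
\]
In particular, $\theta<0.35$ whenever $S\geq35$.
\end{lemma}

\begin{proof}
By \eqref{vanish}, Plancherel's theorem, \eqref{CS} and \eqref{conv},
\[
\int U^4=6\int|u|^4\leq6(2\pi)^3\,\E\frac{2\pi}{M_{12}}=3(2\pi)^4\theta.
\]
Let $I=(2\pi)^{-5}\int|u|^6$ and $J=(2\pi)^{-5}\Re\int u^4\bar u^2$. In the same way,
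\begin{equation}\label{SIJ}
S=20I+30J,\qquad I\leq1-3\,\E N^{-1}.
\end{equation}
For real $\beta$, \eqref{vanish} gives
\[
0\leq(2\pi)^{-5}\int|u^3-\beta u^2\bar u+\beta u\bar u^2-\bar u^3|^2=2(1+\beta^2)I-2(2\beta+\beta^2)J.
\]
The choice $\beta=(1+\sqrt5)/2$ yields $J\leq\frac12(\sqrt5-1)I$, so $S\leq(5+15\sqrt5)I$.

Next we claim that $N^2\leq(M_{12}^2-1)(M_{13}^2-1)$. By Lorentz invariance we may take $\zeta_1=(0,1)$. Since $|y_2||y_3|\leq\tau_2\tau_3-1$,
\[
N^2=3+2\tau_2+2\tau_3+2\langle\zeta_2,\zeta_3\rangle\leq(1+2\tau_2)(1+2\tau_3),
\]
which is the claim. Given $\zeta_1$, the variables $M_{12}$ and $M_{13}$ are independent and identically distributed. Applying Jensen's inequality twice, the second time to the convex function $v\mapsto v(4-v^2)^{-1/2}$ on $[0,1]$, we find
\[
\E N^{-1}\geq\bigl(\E(M_{12}^2-1)^{-1/2}\bigr)^2\geq\frac{\theta^2}{4-\theta^2}.
\]
This proves the bound for $S$. For $\theta\geq0.35$ that bound is less than $34.9$.
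\end{proof}

The next lemma is the source of the concentration of $U^5$.

\begin{lemma}\label{quintic}
For every $f\in\mathcal P$ there is an admissible weight $\omega$, with constants satisfying
\begin{equation}\label{ah}
h\leq\tfrac15,\qquad a+\tfrac38h\leq3(1-\theta),
\end{equation}
such that
\[
0\leq\int U^5\leq20(2\pi)^{9/2}\Bigl(\int f^2\omega\,d\sigma\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{vanish} and Plancherel's theorem, $\int U^5=20(2\pi)^3P$, where $P=\int(f\sigma)^{*3}(f\sigma)^{*2}\geq0$. From \eqref{CS}, $\int\nu_2=1$ and \eqref{conv},
\[
P^2\leq\Bigl(\int(\sigma^{*2}\sigma^{*3}\nu_2\nu_3)^{1/2}\Bigr)^2\leq\int\sigma^{*2}\sigma^{*3}\nu_3=(2\pi)^3\,\E\frac{N-3}{N^2}.
\]
Let $\Phi(v)=1/(v(\sqrt v+3))$. Since $N^2-9=\sum_{i<j}(M_{ij}^2-4)$, symmetry gives
\[
\E\frac{N-3}{N^2}=3\,\E\bigl[(M_{12}^2-4)\Phi(N^2)\bigr]=\int f^2\omega\,d\sigma,
\]
where, with $w=(\zeta_1+\zeta_2)/M_{12}\in\Hy^2$,
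\[
\omega(\zeta)=3\,\E\Bigl[(M_{12}^2-4)\,\Phi\bigl((M_{12}+1)^2+2M_{12}(\langle\zeta,w\rangle-1)\bigr)\Bigr].
\]
The functions $1/v$ and $1/(\sqrt v+3)=\int_0^\infty e^{-3t}e^{-t\sqrt v}\,dt$ are Laplace transforms of positive measures on $(0,\infty)$, and so is their product $\Phi$. Hence $\omega$ is admissible. Its constants are $h=\E\,h_0(M_{12})$ and $a=\E\,a_0(M_{12})$, where
\begin{align*}
h_0(m)&=3(m^2-4)\Phi((m+1)^2)=\frac{3(m^2-4)}{(m+1)^2(m+4)},\\
a_0(m)&=\frac{3(m^2-4)}{2m}\int_{(m+1)^2}^\infty\Phi(v)\,dv=\frac{m^2-4}{m}\log\frac{m+4}{m+1}.
\end{align*}
In Section \ref{explicit} we check that
\begin{equation}\label{elementary}
h_0(m)\leq\tfrac15,\qquad a_0(m)+\tfrac38h_0(m)\leq3\Bigl(1-\frac2m\Bigr)\qquad(m\geq2).
\end{equation}
Taking expectations gives \eqref{ah}.
\end{proof}

\section{Nonexistence of extremizers}

For $f\in\mathcal P$ put
\[
F=U^5,\qquad\Lambda=\int U^6,\qquad\Lambda_*=8\Hb^6,\qquad\eta=(\Lambda_*-\Lambda)^{1/2},\qquad D=\frac{\Lambda^2}{8\pi}.
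\]
The function $F$ is real and even, and belongs to $L^1\cap L^{6/5}$. It satisfies the Euler--Lagrange equation up to an error of order $\eta$, as we now show. We have $\int\widehat Ff\,d\sigma=\Lambda/2$ and $\norm{\widehat F}_{L^2(\sigma)}^2=2\pi B(F,F)$. Therefore
\begin{equation}\label{BFF}
D\leq B(F,F)\leq\lambda\Lambda^{5/3}=\frac{\Lambda_*^{1/3}\Lambda^{5/3}}{8\pi}=D+O(\eta^2)
\end{equation}
and
\begin{equation}\label{EL}
\norm{\widehat F-\tfrac12\Lambda f}_{L^2(\sigma)}^2=2\pi\bigl(B(F,F)-D\bigr)=O(\eta^2).
\end{equation}
The implied constants are absolute. It follows that for real $G\in L^{6/5}$,
\begin{equation}\label{EL2}
B(F,G)=\frac D\Lambda\int UG+O(\eta\norm G_{6/5}).
\end{equation}

\begin{prop}\label{key}
There is $C<\infty$ such that $\norm F_1\leq C\eta$ for all $f\in\mathcal P$.
\end{prop}

\begin{proof}
Write $F=F_+-F_-$ for the decomposition into positive and negative parts. Let $Q_\pm=\norm{F_\pm}_1$ and $Q=Q_++Q_->0$. By Lemma \ref{quintic}, $Q_-\leq Q_+$.

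Suppose the proposition is false. Then there is a sequence in $\mathcal P$ along which $\eta=o(Q)$; we suppress its index. Since $Q$ is bounded by Strichartz's theorem, $\eta\to0$ and $S\to S_*$. By Lemmas \ref{lower} and \ref{apriori} we may assume that
\begin{equation}\label{delta}
S\geq35,\qquad\theta<0.35,\qquad\delta:=\frac\Lambda D\int U^4\leq\frac{12\theta}{S}\leq\frac{12\theta}{35}<0.12.
\end{equation}

\emph{Step 1: the negative part of $F$ is small.} Let $F_1$ be whichever of $F_\pm$ has the smaller $L^{6/5}$ norm, and let $F_2$ be the other. Define $\rho\in[0,\frac12]$ by $\int F_1^{6/5}=\rho\Lambda$. By \eqref{EL2},
\begin{equation}\label{test}
B(F_1-F_2,F_1)=D\rho+O(\eta\rho^{5/6}).
\end{equation}
We have $B(F_1,F_1)\leq\lambda(\rho\Lambda)^{5/3}$, and $-B(F_2,F_1)\leq Q_+Q_-$ by Lemma \ref{kernel}. With \eqref{BFF} this gives
\begin{equation}\label{rho}
D\rho(1-\rho^{2/3})\leq Q_+Q_-+O(\eta\rho^{5/6}+\eta^2).
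\end{equation}
The Cauchy--Schwarz inequality gives $Q_\pm^2\leq\int U_\pm^6\int U_\pm^4$. Hence
\begin{equation}\label{Qbounds}
\norm{F_1}_1^2\leq\delta D\rho,\qquad Q_+Q_-\leq\tfrac12\delta D\sqrt\rho.
\end{equation}

So every limit point $\rho_*$ of $\rho$ satisfies $\sqrt{\rho_*}\,(1-\rho_*^{2/3})\leq0.06$. As $\rho_*\leq\frac12$, we have $1-\rho_*^{2/3}>\frac13$, and so $\rho_*\leq0.18^2<\frac1{27}$. Then $1-\rho_*^{2/3}>\frac89$, and so $\rho_*\leq0.0675^2<\frac1{216}$. Thus $\limsup\rho^{2/3}<\frac1{36}$. Since $\eta\rho^{5/6}\leq\eta^{4/5}\rho+\eta^2$, inequality \eqref{rho} shows that eventually
\begin{equation}\label{rho2}
\rho<\tfrac1{216},\qquad D\rho\leq\tfrac{36}{35}Q_+Q_-+o(Q^2).
\end{equation}
In particular $\rho=O(Q^2)$, and the error in \eqref{test} is $o(Q^2)$.

By \eqref{Qbounds} and \eqref{rho2}, $\norm{F_1}_1^2\leq\frac{36}{35}\delta\norm{F_1}_1\norm{F_2}_1+o(Q^2)$. Because $\frac{36}{35}\cdot\frac{12}{35}<\frac5{14}$, we obtain
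\[
\norm{F_1}_1\leq\tfrac5{14}\theta\norm{F_2}_1+o(Q).
\]
Now $\frac5{14}\theta<\frac18$ and $Q_-\leq Q_+$, so eventually $F_1=F_-$. Moreover
\begin{equation}\label{eps}
\eps:=Q_-/Q_+\leq\tfrac5{14}\theta+o(1).
\end{equation}

\emph{Step 2: comparison with the cone.} Since $F_+=F+F_-$ and $B(F_-,F_-)\geq0$, \eqref{BFF} and \eqref{test} give
\[
B(F_+,F_+)\geq B(F,F)+2B(F,F_-)\geq D(1-2\rho)-o(Q^2).
\]
Since $\lambda_0\leq\lambda$,
\[
B_0(F_+,F_+)\leq\lambda\Lambda^{5/3}(1-\rho)^{5/3}\leq D(1-\rho)(1-\tfrac23\rho)+o(Q^2).
\]
We subtract, and use \eqref{difference}, \eqref{rho2} and $\frac{36}{35}(\frac13+\frac1{324})<\frac7{20}$. The result is
\begin{equation}\label{spread}
\begin{split}
\iint\kappa(z-z')F_+(z)F_+(z')\,dz\,dz'&\leq D\rho\,(\tfrac13+\tfrac23\rho)+o(Q^2)\\
&\leq\tfrac7{20}Q_+Q_-+o(Q^2).
\end{split}
\end{equation}

\emph{Step 3: the contradiction.} Let $\omega$ be the weight of Lemma \ref{quintic}, let $W$ be as in Lemma \ref{weights}, and put
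\[
X=\frac1{2\pi}\int|\widehat F|^2\omega\,d\sigma=\iint W(z-z')F(z)F(z')\,dz\,dz'.
\]
By \eqref{EL}, the bound $\omega\leq\frac15$ and Lemma \ref{quintic},
\[
X^{1/2}\geq\frac{\Lambda}{2\sqrt{2\pi}}\Bigl(\int f^2\omega\,d\sigma\Bigr)^{1/2}-O(\eta)\geq\frac S{40}\int F-O(\eta).
\]
As $S\geq35$ and $\int F=(1-\eps)Q_+$, this means that
\begin{equation}\label{Xlower}
X/Q_+^2\geq\tfrac{49}{64}(1-\eps)^2-o(1).
\end{equation}

For an upper bound, insert $F=F_+-F_-$ in the double integral. We use \eqref{Wkappa} and \eqref{spread} for the term with two factors $F_+$, the bound $W\geq-h$ for the mixed terms, and $W\leq a$ for the last term. With
\[
A(\eps)=\tfrac2{11}+\tfrac{63}{220}\eps+\eps^2
\]
we get
\begin{equation}\label{Xupper}
\begin{split}
X/Q_+^2&\leq aA(\eps)+h\bigl(\tfrac9{22}+2\eps\bigr)+o(1)\\
&\leq3(1-\theta)A(\eps)+\tfrac15\bigl(\tfrac{15}{44}+2\eps\bigr)+o(1).
\end{split}
\end{equation}
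The second line follows from \eqref{ah} and $A(\eps)\geq\frac2{11}$.

Pass to a subsequence along which $\eps$ and $\theta$ converge, and denote the limits by the same letters. By \eqref{delta} and \eqref{eps}, $0\leq\eps\leq\frac18$ and $\theta\geq\frac{14}5\eps$. Then \eqref{Xlower} and \eqref{Xupper} give
\begin{align*}
\tfrac{49}{64}(1-\eps)^2&\leq3\bigl(1-\tfrac{14}5\eps\bigr)A(\eps)+\tfrac3{44}+\tfrac25\eps\\
&=\tfrac{27}{44}-\tfrac{59}{220}\eps+\tfrac{327}{550}\eps^2-\tfrac{42}5\eps^3.
\end{align*}
This implies $0.15-1.27\eps+8.4\eps^3\leq0$. But that polynomial is decreasing on $[0,\frac18]$ and exceeds $0.007$ at $\eps=\frac18$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for the assertions about \eqref{remainder}]
The bounds \eqref{bounds} follow from \eqref{Sstar} and Lemmas \ref{lower} and \ref{apriori}.

If \eqref{hyp} had an extremizer, Lemma \ref{symm} would provide $f\in\mathcal P$ with $\eta=0$. Proposition \ref{key} would then give $U=0$, which is absurd.

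Finally, take a sequence in $\mathcal P$ with $\eta\to0$. Then $\norm F_1\to0$, so by \eqref{difference} and \eqref{BFF},
\[
\lambda_0\Lambda^{5/3}\geq B_0(F,F)\geq B(F,F)-\norm F_1^2=\lambda\Lambda^{5/3}-o(1).
\]
Hence $\Cb\geq\Hb$. The reverse inequality is in Lemma \ref{kernel}.
\end{proof}

\section{On extremizing sequences}

We now return to complex-valued functions on both sheets. For a unit vector $g\in L^2(\bar\Hy^2)$, define its deficit by $\dfc(g)=\Hb^6-\norm{\bar Tg}_6^6$.

\begin{prop}\label{split}
Every unit vector $g\in L^2(\bar\Hy^2)$ can be written as $g=g_1+g_2$, where $|g_1|\leq|g|$ and $\norm{g_1}_\infty+\norm{g_2}_2\lesssim\dfc(g)^{1/2}$.
\end{prop}

\begin{proof}
If $\dfc(g)\geq\frac12\Hb^6$, take $g_1=0$. Otherwise let $f\in\mathcal P$ be the restriction of $\sqrt2\,g^\sharp$ to $\Hy^2$. By Lemma \ref{symm}, $\eta^2\leq8\dfc(g)$ and $\Lambda\geq\Lambda_*/2$. Put $t_0=2\norm F_1/\Lambda$ and $f_2=f-2\widehat F/\Lambda$. Proposition \ref{key} and \eqref{EL} give $t_0+\norm{f_2}_2\lesssim\eta$. For $\zeta\in\Hy^2$,
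\[
|g(\pm\zeta)|\leq f(\zeta)\leq t_0+|f_2(\zeta)|.
\]
So we can take $g_1=g\min(1,t_0/|g|)$.
\end{proof}

The next lemma adapts the classical proof of the restriction theorem for the circle and the cone; compare \cite{Ba}.

\begin{lemma}\label{L5}
$\norm{\bar Tg}_5^5\lesssim\norm g_\infty\norm g_2^4$.
\end{lemma}

\begin{proof}
We may assume that $g$ is supported on the upper sheet and has compact support. The Hausdorff--Young inequality, H\"older's inequality and \eqref{conv} give
\[
\norm{Tg}_5^{10/3}\lesssim\norm{g\sigma*g\sigma}_{5/3}^{5/3}\lesssim\iint\frac{|g(\zeta)g(\zeta')|^{5/3}}{M(\zeta+\zeta')^{2/3}}\,d\sigma(\zeta)\,d\sigma(\zeta').
\]
Use the coordinates $v=\tau-1$ and $\varphi$, so that $d\sigma=dv\,d\varphi$. As $|y|\geq v$, we have $M(\zeta+\zeta')^2\geq4vv'\sin^2\frac12(\varphi-\varphi')$. Put
\[
\psi(\varphi)=\int_0^\infty|g|^{5/3}v^{-1/3}\,dv,\qquad n(\varphi)=\int_0^\infty|g|^2\,dv.
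\]
For every $v_0>0$, splitting the integral at $v_0$ gives $\psi\lesssim\norm g_\infty^{5/3}v_0^{2/3}+n^{5/6}v_0^{-1/6}$. Optimizing, $\psi\lesssim\norm g_\infty^{1/3}n^{2/3}$. By the Hardy--Littlewood--Sobolev inequality on the circle, the double integral is $\lesssim\norm\psi_{3/2}^2\lesssim\norm g_\infty^{2/3}\norm g_2^{8/3}$.
\end{proof}

\begin{proof}[Proof of \eqref{remainder}]
Decompose $g$ as in Proposition \ref{split}. Apply Lemma \ref{L5} to $g_1$ and Strichartz's theorem to $g_2$. Since the deficit is bounded,
\[
\norm{\bar Tg}_5\lesssim\dfc(g)^{1/10}+\dfc(g)^{1/2}\lesssim\dfc(g)^{1/10}.
\]
Together with $\Hb=\Cb$, this is \eqref{remainder}.
\end{proof}

\begin{cor}
Let $\{g_n\}$ be an extremizing sequence for \eqref{hyp}.
\begin{enumerate}
\item[(i)] For every $R<\infty$, $\sup_{\bar\sigma(E)\leq R}\norm{g_n}_{L^2(E)}\to0$. In particular, the sequence concentrates at spatial infinity, uniformly over all Lorentz frames.
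\item[(ii)] Let $G_n=|\bar Tg_n|^4\bar Tg_n$. The restrictions of $\widehat{G_n}$ to the double cone, normalized in $L^2$, form an extremizing sequence for \eqref{cone}.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is immediate from Proposition \ref{split}. For (ii), pairing with $g_n$ shows that $\norm{\widehat{G_n}}_{L^2(\bar\sigma)}\geq\norm{\bar Tg_n}_6\norm{G_n}_{6/5}$. By \eqref{remainder}, $\norm{G_n}_1\to0$, so \eqref{difference} gives $\norm{\widehat{G_n}}_{L^2(\bar\sigma_0)}/\norm{G_n}_{6/5}\to\Cb$. It remains to apply, with $s=0$, the consequence of H\"older's inequality
\begin{equation}\label{dual}
\frac{\norm{\bar T_s\widehat G}_6}{\norm{\widehat G}_{L^2(\bar\sigma_s)}}\geq\frac{\norm{\widehat G}_{L^2(\bar\sigma_s)}}{\norm G_{6/5}}.
\end{equation}
\end{proof}

\begin{proof}[Proof that the power $10$ is optimal]
By (R), there is an extremizer $g$ for \eqref{cone} with $\norm g_2=1$. Put $V=\bar T_0g$ and $G=|V|^4V$. The Euler--Lagrange equation is $\bar T_0^*G=\Cb^6g$.

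We first show that $G\in L^1$, by the splitting device of Brezis and Kato \cite{BK}. Write $|V|^4=w_1+w_2$, where $w_1$ is bounded with compact support and $\norm{w_2}_{3/2}$ is small. Then
\[
\Cb^6g-\bar T_0^*(w_2\bar T_0g)=\bar T_0^*(w_1V).
\]
By (B) with $q=\frac52$ and $q=\frac53$, the maps $\bar T_0:L^{5/2}\to L^5$ and $\bar T_0^*:L^{15/13}\to L^{5/2}$ are bounded. So the right side lies in $L^2\cap L^{5/2}$. Since $\frac15+\frac23=\frac{13}{15}$, the operator $\bar T_0^*w_2\bar T_0$ has norm $O(\norm{w_2}_{3/2})$ on both $L^2$ and $L^{5/2}$. A Neumann series gives $g\in L^{5/2}$. Hence $V\in L^5$ and $G\in L^1$.

For $s>0$ let $g_s$ be the restriction of $\widehat G$ to $\bar\Hy^2_s$. By \eqref{difference},
\[
\norm{g_s}_2^2=\Cb^2\norm G_{6/5}^2+O(s),\qquad\norm{\bar T_sg_s-\Cb^6V}_\infty=O(s).
\]
By \eqref{dual}, $\norm{\bar T_sg_s}_6\geq(\Cb-O(s))\norm{g_s}_2$. By Fatou's lemma, $\norm{\bar T_sg_s}_5$ stays bounded below as $s\to0$. Now let $\tilde g_s=s^{1/2}g_s(s\,\cdot)/\norm{g_s}_2$, a unit vector in $L^2(\bar\Hy^2)$. By \eqref{scaling}, for small $s$,
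\[
\dfc(\tilde g_s)\lesssim s,\qquad\norm{\bar T\tilde g_s}_5\gtrsim s^{1/10}.
\]
This rules out every power smaller than $10$ in \eqref{remainder}.
\end{proof}

\section{Some explicit calculations}\label{explicit}

\begin{proof}[Proof of Lemma \ref{lower}]
We use the exponentials from \cite{Q}. For $b>0$ let $f_b=(b/\pi)^{1/2}e^{b(1-\tau)}\in\mathcal P$. Then $(f_b\sigma)^{*k}=(b/\pi)^{k/2}e^{kb}e^{-b\tau}\sigma^{*k}$. By \eqref{conv}, the quantities in \eqref{SIJ} are
\begin{align*}
I&=\frac{4b^3e^{6b}}{\pi}\int_{M\geq3}e^{-2b\tau}\Bigl(1-\frac3M\Bigr)^2d\zeta,\\
J&=\frac{2b^3e^{6b}}{\pi}\int_{M\geq4}e^{-2b\tau}\Bigl(1-\frac4M\Bigr)^2d\zeta.
\end{align*}
Replace $\zeta$ by $\zeta/b$ and let $b\to0$. Since $\int_{\tau>|y|}e^{-2\tau}d\zeta=\pi/4$, we get $I\to1$ and $J\to\frac12$. Thus $S(f_b)\to35$.

By \eqref{laplace},
\[
b^{1/2}Tf_b(bz)=e^{b(1-R_1(z))}\,T_0(\pi^{-1/2}e^{-\tau})(z).
\]
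The first factor on the right has modulus at most $1$ by \eqref{Rbounds}, and it tends to $1$. Dominated convergence gives $\norm{\bar T_0(\pi^{-1/2}e^{-|\tau|})}_6^6=35(2\pi)^5$. The function $\pi^{-1/2}e^{-|\tau|}$ has norm $\sqrt2$ in $L^2(\bar\sigma_0)$, and by (N) it is not an extremizer. Hence $8\Cb^6>35(2\pi)^5$. Since $\Hb\geq\Cb$ by Lemma \ref{kernel}, we conclude that $S_*>35$.
\end{proof}

\begin{proof}[Proof of \eqref{elementary}]
The first inequality follows from
\[
(m+1)^2(m+4)-15(m^2-4)=(m+2)\bigl(m-\tfrac{11}2\bigr)^2+\tfrac34m+\tfrac72>0.
\]
For the second, recall that $\log(\beta/\alpha)\leq(\beta-\alpha)/\sqrt{\alpha\beta}$ for $\beta>\alpha>0$. Since $(m+2)^2=(m+1)(m+4)-m$, we get
\begin{align*}
a_0(m)&\leq\frac{3(m-2)}{m}\Bigl(1-\frac{m}{(m+1)(m+4)}\Bigr)^{1/2}\\
&\leq\frac{3(m-2)}m-\frac{3(m-2)}{2(m+1)(m+4)}
=3\Bigl(1-\frac2m\Bigr)-\frac{m+1}{2(m+2)}\,h_0(m).
\end{align*}
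Finally, $\frac{m+1}{2(m+2)}\geq\frac38$ for $m\geq2$.
\end{proof}

\end{document}
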